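# A one-exchange proof of the Frankl–Kupavskii–Zakharov diversity theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Kupavskii and Zakharov that bounds the size of an intersecting family in terms of its diversity. It covers all $n>2k$ and all real values $3\le u\le k$ of the parameter. We perform one exchange on a minimal counterexample, and either obtain a smaller counterexample or find two points along which the family can be counted directly. The only tool is Lovász's bound on shadows, whose short known proof is also included.

## 1. Introduction

A family $\mathcal F\subset\binom{[n]}k$ is *intersecting* if any two of its members meet. The *degree* of a point is the number of members containing it. The *diversity* $\gamma(\mathcal F)$ is the number of members avoiding a point of maximum degree. For real $y$, write $\binom yj=y(y-1)\cdots(y-j+1)/j!$.

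We prove the main theorem of Kupavskii and Zakharov [KZ, Theorem 2].

**Theorem.** *Let $n>2k$, and let $u$ be a real number with $3\le u\le k$. If $\mathcal F\subset\binom{[n]}k$ is intersecting and $\gamma(\mathcal F)\ge\binom{n-u-1}{n-k-1}$, then*
$$|\mathcal F|\le\binom{n-1}{k-1}+\binom{n-u-1}{n-k-1}-\binom{n-u-1}{k-1}.$$

The case $u=k$ is the Hilton–Milner theorem [HM]. For integer $u$ the bound is sharp, and the result is essentially due to Frankl [F], who stated it in terms of the maximum degree.

### Previous proofs

Kupavskii and Zakharov simplified Frankl's proof and extended the result to real $u$. Their argument has four parts.

1. For $\gamma\le\binom{n-4}{k-3}$, they quote and extend an inequality of Frankl and Tokushige [FT].
2. To reach $\gamma\le\binom{n-3}{k-2}+\binom{n-4}{k-2}$, they prove a further cross-intersection theorem. It uses the exact, lexicographic Kruskal–Katona theorem and matchings in regular bipartite graphs.
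3. For larger $\gamma$, they shift the family and show that no shift jumps over the range covered in part 2.
4. If the family becomes shifted before it enters that range, they use a structural property of shifted families and a second matching argument.

Frankl and Kupavskii [FK] later obtained the theorem from a more general result on cross-intersecting families. They treat small diversity by Lovász's bound and an analysis of derivatives. They treat large diversity by a sequence of reductions involving ordinary shifts, Daykin shifts and other transformations. For further refinements of the statement, see [Ku, HK].

### What is new

The contribution is the proof, which needs none of the machinery in parts 2–4. It rests on three observations.

- **One exchange suffices.** It is read off from a smallest intersection of two members that avoid the most popular point. The family does not have to be shifted or ordered first.
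- **A large jump in diversity need not be prevented.** If it happens, then few members avoid a certain pair of points. Splitting the family along this pair gives exactly the required bound.
- **The real parameter needs no estimates.** The relevant difference of binomial coefficients is a product of positive concave functions.

Several ingredients are borrowed. The strategy of lowering the diversity without losing size appears in [KZ], and later in [FK, KL]. Replacements of the form $A\mapsto(A\setminus V)\cup U$, and the passage from shadows to cross-intersecting families, are due to Daykin [D1, D2]. Splitting a family by its traces on two points is a standard device. The inequalities in the lemma below are essentially known: see [HK, Section 2] for (i), and [FT] and [KZ, Corollary 1] for (ii). We prove both directly.

## 2. Cross-intersecting pairs

We use Lovász's form of the Kruskal–Katona theorem [L, Problem 13.31]. A proof is recalled in the appendix.

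**Lovász's bound.** *Let $r\ge b\ge1$ be integers and let $y\ge r$ be real. If a family of $r$-sets has at least $\binom yr$ members, then at least $\binom yb$ sets of size $b$ are contained in some member.*

Let $a,b\ge1$ and $m>a+b$, and put $r=m-a$. Let $\mathcal A\subset\binom{[m]}a$ and $\mathcal B\subset\binom{[m]}b$ be *cross-intersecting*, meaning that every member of $\mathcal A$ meets every member of $\mathcal B$. No member of $\mathcal B$ lies in the complement of a member of $\mathcal A$. Hence, for real $y\ge r$,
$$|\mathcal A|\ge\binom yr\quad\Longrightarrow\quad|\mathcal B|\le\binom mb-\binom yb.\tag{1}$$

**Lemma.** *In this setting the following hold.*

*(i) If $|\mathcal A|\le\binom{r+b}r$, then $|\mathcal A|+|\mathcal B|\le\binom mb$.*

*(ii) If $\binom xr\le|\mathcal A|\le\binom{r+b-1}r$ for some real $x$ with $r\le x\le r+b-2$, then*
$$|\mathcal A|+|\mathcal B|\le\binom mb-\binom xb+\binom xr.$$

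*Proof.* We may assume $\mathcal A\ne\emptyset$ and write $|\mathcal A|=\binom yr$ with $y\ge r$. By (1), $|\mathcal A|+|\mathcal B|\le\binom mb-f(y)$, where
$$f(y)=\binom yb-\binom yr=\binom yb\bigl(1-p(y)\bigr),\qquad p(y)=\prod_{i=b}^{r-1}\frac{y-i}{i+1}.$$
On $[r,\infty)$ the polynomial $p$ is strictly increasing and convex, and $p(r+b)=1$. So $f\ge0$ on $[r,r+b]$, which proves (i).

On $[r,r+b)$, the function $1-p$ and the linear factors of $\binom yb$ are positive and concave. Hence $\log f$ is concave there. By Pascal's rule,
$$f(r+b-1)-f(r+b-2)=\binom{r+b-2}{b-1}-\binom{r+b-2}{r-1}=0.$$
A concave function with equal values at two points is nondecreasing up to the first point, and is at least the common value between them. In (ii) we have $x\le r+b-2$ and $x\le y\le r+b-1$, so $f(y)\ge f(x)$. ∎

## 3. Proof of the theorem

Put $x=n-u-1$, so that $n-k-1\le x\le n-4$. Set
$$g=\binom x{n-k-1},\qquad \delta=\binom x{k-1}-g,\qquad M=\binom{n-4}{k-2},\qquad D=\binom{n-3}{k-2}.$$
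We must show that $\gamma(\mathcal F)\ge g$ implies $|\mathcal F|\le\binom{n-1}{k-1}-\delta$. Since $n>2k$,
$$1\le g\le\binom{n-4}{k-3}=D-M\le M.\tag{2}$$

We use three instances of the lemma. The first two are (ii), with $r=n-k-1$ and $r+b=n-2$. The third is (i), with $r+b=n-4$.

| | $(m,a,b)$ | Hypothesis | Upper bound on $\lvert\mathcal A\rvert+\lvert\mathcal B\rvert$ |
|---|---|---|---|
| (A) | $(n-1,\,k,\,k-1)$ | $g\le\lvert\mathcal A\rvert\le D$ | $\binom{n-1}{k-1}-\delta$ |
| (B) | $(n-2,\,k-1,\,k-1)$ | $g\le\lvert\mathcal A\rvert\le D$ | $\binom{n-2}{k-1}-\delta$ |
| (C) | $(n-2,\,k,\,k-2)$ | $\lvert\mathcal A\rvert\le M$ | $\binom{n-2}{k-2}$ |

For the given $n,k,u$, suppose that $\mathcal F$ is a counterexample whose diversity $\gamma\ge g$ is as small as possible. Let $1$ be a point of maximum degree. The families
$$\mathcal A=\{F\in\mathcal F:1\notin F\},\qquad \mathcal B=\{F\setminus\{1\}:1\in F\in\mathcal F\}$$
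are cross-intersecting, and $|\mathcal A|=\gamma$. Since $\mathcal F$ is a counterexample, (A) forces $\gamma>D$.

### The exchange

Choose $P,Q\in\mathcal F$, both avoiding $1$, so that $V=P\cap Q$ has the smallest possible size. The complement of $P\cup Q$ contains $1$ and has $n-2k+|V|$ points. Since $V\neq\emptyset$, this complement contains a set $U$ with $1\in U$ and $|U|=|V|$.

Call $A,B\in\mathcal F$ *partners* if both avoid $U$ and $A\cap B=V$. For example, $P$ and $Q$ are partners. Form $\mathcal F^*$ from $\mathcal F$ by replacing every member $A$ that has a partner by the $k$-set
$$A^*=(A\setminus V)\cup U.$$
Let $t\ge1$ be the number of members replaced.

*The members of $\mathcal F$ disjoint from $A^*$ are exactly the partners of $A$.* Indeed, $B\cap A^*=\emptyset$ says that $B$ avoids $U$ and $A\cap B\subset V$. In that case $A$ and $B$ both avoid $1$, so $A\cap B=V$ by the minimality of $|V|$.

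It follows that $A^*\notin\mathcal F$, because $A$ has a partner. It also follows that $A^*$ meets every member that was kept, because all partners of $A$ were replaced. The new sets are distinct and all contain $1$. Thus $\mathcal F^*$ is intersecting and $|\mathcal F^*|=|\mathcal F|$.

The degree of $1$ has grown by $t$, and no degree has grown by more. So $\gamma(\mathcal F^*)=\gamma-t$, and the minimality of $\gamma$ gives
$$\gamma-t<g,\qquad\text{and hence}\qquad t>D-g\ge M.\tag{3}$$
If $|V|\ge2$, then all replaced sets contain two fixed points of $V$ and avoid two fixed points of $U$. This gives $t\le\binom{n-4}{k-2}=M$, contrary to (3). So $V$ is a single point, say $V=\{2\}$.

### The count

Partition $\mathcal F$ according to whether $F\cap\{1,2\}$ is $\emptyset$, $\{1\}$, $\{2\}$ or $\{1,2\}$, and delete the points $1,2$ from all members. This gives four families $\mathcal F_\emptyset,\mathcal F_1,\mathcal F_2,\mathcal F_{12}$ on $n-2$ points. The pairs $(\mathcal F_2,\mathcal F_1)$ and $(\mathcal F_\emptyset,\mathcal F_{12})$ are cross-intersecting.

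Every replaced set contains $2$ and avoids $1$. So (2) and (3) give
$$|\mathcal F_2|\ge t>M\ge g,\qquad |\mathcal F_\emptyset|\le\gamma-t<g\le M.$$
Also $|\mathcal F_2|\le D=\binom{n-3}{n-k-1}$. Otherwise (1) would give
$$|\mathcal F_1|\le\binom{n-2}{k-1}-\binom{n-3}{k-1}=D<|\mathcal F_2|,$$
and $2$ would have larger degree than $1$.

We may therefore apply (B) to $(\mathcal F_2,\mathcal F_1)$ and (C) to $(\mathcal F_\emptyset,\mathcal F_{12})$. Adding the two bounds gives
$$|\mathcal F|\le\binom{n-2}{k-1}-\delta+\binom{n-2}{k-2}=\binom{n-1}{k-1}-\delta.$$
This contradicts the choice of $\mathcal F$ and proves the theorem. ∎

## Appendix: Lovász's bound

For completeness we recall Keevash's proof [Ke]. Let $\mathcal G$ be a family of $q$-sets with $|\mathcal G|=\binom zq$, where $z\ge q\ge1$. A *clique* is a $(q+1)$-set all of whose $q$-subsets lie in $\mathcal G$. We show by induction on $q$ that there are at most $\binom z{q+1}$ cliques. The case $q=1$ is clear.

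Let $q\ge2$. We claim that a point $v$ of degree $d\ge1$ lies in at most $\frac{z-q}q\,d$ cliques.

- Suppose $d\ge\binom{z-1}{q-1}=\frac qz|\mathcal G|$. Deleting $v$ from a clique gives a member of $\mathcal G$ avoiding $v$. So $v$ lies in at most $|\mathcal G|-d\le\frac{z-q}q\,d$ cliques.
- Otherwise $d=\binom{w-1}{q-1}$ with $q\le w<z$. Deleting $v$ from a clique gives a clique of $\{G\setminus\{v\}:v\in G\in\mathcal G\}$. By induction there are at most $\binom{w-1}q=\frac{w-q}q\,d\le\frac{z-q}q\,d$ of these.

Summing over $v$ shows that the number of cliques is at most $\frac{z-q}{q+1}|\mathcal G|=\binom z{q+1}$.

Now let $\mathcal H$ be a family of at least $\binom y{q+1}$ sets of size $q+1$, where $y\ge q+1$. Let $\mathcal G$ consist of all their $q$-subsets, and write $|\mathcal G|=\binom zq$ with $z\ge q+1$. Every member of $\mathcal H$ is a clique, so $\binom y{q+1}\le\binom z{q+1}$. Hence $z\ge y$ and $|\mathcal G|\ge\binom yq$. Applying this successively for $q=r-1,\dots,b$ proves Lovász's bound. ∎
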